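\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\op}{o_{\pr}}
\newcommand{\Op}{O_{\pr}}
\newcommand{\plim}{\stackrel{\pr}{\longrightarrow}}
\newcommand{\dlim}{\stackrel{d}{\longrightarrow}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Short proofs of the limit theorems for assortativity and clustering in scale-free null models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The erased configuration model is a standard benchmark for networks whose degrees have finite mean and infinite variance. Van der Hofstad, van der Hoorn, Litvak and Stegehuis showed that Pearson's correlation coefficient in this model converges, after rescaling, to a negative ratio of stable random variables. We give a one-page proof of their theorem. It consists of two first-moment bounds, both based on the inequality $\min(1,u)\le u^\theta$, and needs no approximation of connection probabilities. The same inequality gives short proofs of their limit theorems for the clustering coefficient and for rank-1 inhomogeneous random graphs. Their additional assumption on the probability mass function of the degrees turns out to be unnecessary.
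\end{abstract}

\section{Introduction and results}

\subsection{Motivation}

To interpret a statistic measured on a network, one compares it with its value on a random graph with similar degrees. When the degrees have infinite variance, the configuration model \cite{Bol} has many loops and parallel edges, and a common remedy is to erase them \cite{BDM}. The effect of this operation on degree correlations and clustering was determined by van der Hofstad, van der Hoorn, Litvak and Stegehuis \cite{HHLS}. Their principal result is a limit theorem for Pearson's coefficient, with a strictly negative limit.

The proof in \cite{HHLS} approximates the probability that two vertices are not adjacent by an exponential. It then bounds the number of erased edges through a Tauberian theorem, and tracks polynomial error rates through a term-by-term comparison of the graphs before and after erasure. We show that these steps can be dropped. Erasure only has to change the degree vector by a vanishing fraction of its Euclidean norm, and this follows by examining a single half-edge.

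Several ideas that we use are due to others. The role of the negative term in Pearson's coefficient was pointed out in \cite{LH}, and the plan of showing that the positive term is negligible is that of \cite{HHLS}. The fact that a given half-edge is rarely erased goes back to \cite{BDM}, and is applied to individual degrees in \cite[Section 4.2]{HLStriadic}; see \cite{HL} for early bounds on the number of erased edges. More recently, Kaufmann, Schaller, Bl\"asius and Lengler \cite{KSBL} found the sign and order of Pearson's coefficient for every simple graph with a sufficiently heavy power-law tail. Their deterministic result covers $1<\gamma<4/3$ in the notation below, and does not give a limit law.

For triangles in the erased model we keep the strategy of \cite{HHLS,HLSopt}, which is to apply a second moment method to vertices of degree about $\sqrt n$. We replace their conditional edge estimates by the classical factorial moment computation of \cite{Bol}, and control all other vertices by one product inequality. Triangle asymptotics under assumptions on the tail alone were obtained earlier for uniform graphs with given degrees \cite{GHSS}, and for the expected count in the Chung--Lu model \cite[Lemma 1.1]{SZ}.

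\subsection{Outline of the paper}

The rest of this section contains the definitions and the theorems. Section~\ref{sec:overview} collects the classical facts that we need and explains the method. Section~\ref{sec:pearson} proves the main theorem, and uses only Section~\ref{sec:rv}. Clustering is treated in Section~\ref{sec:clustering} and rank-1 graphs in Section~\ref{sec:rank1}. No result of \cite{HHLS} is used.

\subsection{Models with scale-free degrees}

Throughout, $\mathscr D$ is a non-negative integer-valued random variable with mean $\mu$ and
\[
\bar F(t):=\pr(\mathscr D>t)=\mathcal L(t)t^{-\gamma},\qquad 1<\gamma<2,
\]
where $\mathcal L$ is slowly varying. Let $D_1,D_2,\dots$ be independent copies of $\mathscr D$.

In the \emph{configuration model} (\texttt{CM}), vertex $i\in\{1,\dots,n\}$ has $D_i$ half-edges, and the half-edges are matched uniformly at random. If their number is odd, $D_n$ is first increased by one. Deleting loops and merging parallel edges gives the \emph{erased configuration model} (\texttt{ECM}).

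In the \emph{rank-1 inhomogeneous random graph}, the $D_i$ serve as weights. Given the weights, distinct vertices $i,j$ are joined independently with probability $q(D_iD_j/(\mu n))$. We assume that
\begin{equation}\label{eq:q}
q\text{ is continuous},\qquad 0\le q(u)\le 1\wedge u,\qquad \lim_{u\downarrow0}q(u)/u=1.
\end{equation}
Every $q$ allowed by \cite[Condition 1.1]{HHLS} satisfies \eqref{eq:q}.

\subsection{Central quantities}

We write $X_{ij}$ for the number of edges between $i$ and $j$ in the \texttt{CM}. In either of the two simple graph models, $\hX_{ij}$ is the adjacency matrix, $\hD_i$ is the degree of $i$, and $\widehat L_n=\sum_i\hD_i$. Pearson's coefficient is
\begin{equation}\label{eq:r}
\widehat r_n=\frac{\sum_{i,j}\hX_{ij}\hD_i\hD_j-\big(\sum_i\hD_i^2\big)^2/\widehat L_n}{\sum_i\hD_i^3-\big(\sum_i\hD_i^2\big)^2/\widehat L_n}.
\end{equation}
Let $\triangle_n=\sum_{i<j<k}X_{ij}X_{jk}X_{ik}$, and define $\widehat\triangle_n$ in the same way from $\hX$. The clustering coefficients are
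\[
C_n=\frac{6\triangle_n}{\sum_iD_i(D_i-1)},\qquad
\widehat C_n=\frac{6\widehat\triangle_n}{\sum_i\hD_i(\hD_i-1)}.
\]
The denominators are nonzero with probability tending to one.

\subsection{Notation}

Put $\Sigma_p=\sum_{i\le n}D_i^p$, $L_n=\Sigma_1$ and $D_{\max}=\max_{i\le n}D_i$. The function $U(t)=\inf\{x\ge0:\bar F(x)\le 1/t\}$ is regularly varying with index $1/\gamma$ \cite[Theorem 1.5.12]{BGT}. Our two scales are
\[
a_n=U(n)=\ell(n)n^{1/\gamma},\qquad m_n=n\bar F(\sqrt{\mu n}),
\]
where $\ell$ is slowly varying. Note that $\sqrt n\ll a_n\ll n$ and $m_n\to\infty$.

A subscript $n$ on $\pr$, $\E$ or $\Var$ denotes conditioning on $D_1,\dots,D_n$. Conditional estimates are made for large $n$ on the event $\mu n/2+5\le L_n\le2\mu n$, whose probability tends to one. The symbols $\Op$ and $\op$ have their usual meaning. If $Y_n\ge0$ and $\E_nY_n$ is $\Op(c_n)$ or $\op(c_n)$, then so is $Y_n$, by the conditional Markov inequality. We use this without further mention.

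\subsection{Results}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a rate-one Poisson process on $(0,\infty)$. For $p\ge2$, the sum
\[
\cS_{\gamma/p}=\sum_{i\ge1}\Gamma_i^{-p/\gamma}
\]
is almost surely positive and finite. The main theorem is the following.

\begin{theorem}[Pearson in the \texttt{ECM}]\label{thm:pearson}
In the erased configuration model,
\[
\frac{\mu n}{a_n}\,\widehat r_n\dlim-\frac{\cS_{\gamma/2}^2}{\cS_{\gamma/3}}.
\]
\end{theorem}

\begin{theorem}[Pearson in rank-1 graphs]\label{thm:pearson1}
The same limit holds in the rank-1 inhomogeneous random graph, for every $q$ satisfying \eqref{eq:q}.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{HHLS}, with their slowly varying function identified as $\mathcal L_1=1/\ell$. We turn to clustering.

\begin{theorem}[Clustering in the \texttt{CM}]\label{thm:cm}
In the configuration model,
\[
\frac{(\mu n)^3}{a_n^4}\,C_n\dlim\cS_{\gamma/2}^2-3\cS_{\gamma/4}+\frac{2\cS_{\gamma/6}}{\cS_{\gamma/2}}.
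\]
\end{theorem}

\begin{theorem}[Clustering in the \texttt{ECM} and in rank-1 graphs]\label{thm:ecm}
Consider the rank-1 graph with $q$ satisfying \eqref{eq:q}, or the \texttt{ECM}, for which we set $q(u)=1-\mathrm e^{-u}$. Then
\[
\frac{a_n^2}{m_n^3}\,\widehat C_n\dlim\frac{\gamma^3A_q}{\cS_{\gamma/2}},
\quad\text{where}\quad
A_q=\int_{(0,\infty)^3}\frac{q(xy)q(xz)q(yz)}{(xyz)^{\gamma+1}}\dd x\dd y\dd z<\infty.
\]
\end{theorem}

\begin{theorem}[Joint convergence]\label{thm:joint}
For the \texttt{CM} and the \texttt{ECM} obtained from it, the limits in Theorems~\ref{thm:pearson}, \ref{thm:cm} and~\ref{thm:ecm} hold jointly, with the same points $(\Gamma_i)$.
\end{theorem}

\paragraph*{No local assumption.}
Theorem~\ref{thm:ecm} gives Theorems 1.6 and 1.7 of \cite{HHLS}, with $\mathcal L_3=\ell^2/\gamma^3$. Those theorems assume in addition that $\pr(\mathscr D=x)\le K\mathcal L(x)x^{-\gamma-1}$, which we do not need.

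\paragraph*{The form of the limit in the \texttt{CM}.}
The arXiv text of \cite{HHLS} displays the limit of $C_n$ in three ways that do not agree. Theorem~\ref{thm:cm} is the form in its Section 2.5.1. Its Theorem 1.5 has extra constants $\tilde C_\alpha$, and its Theorem 1.8 has $\cS_{\gamma/2}^2-\cS_{\gamma/4}$. The extra constants arise from normalizing the power sums separately, and Lemma~\ref{lem:stable} below shows that none are needed. We regard these two variants as misprints and do not claim them. We also do not address the conjecture in \cite{HHLS} on Pearson's coefficient before erasure.

\section{Overview of the proofs}\label{sec:overview}

\subsection{Facts about the degrees}\label{sec:rv}

The stable laws enter only through the following classical statement \cite{LWZ}. A short proof is included in the appendix.

\begin{lemma}\label{lem:stable}
Jointly for $p=2,3,4,6$, we have $\Sigma_p/a_n^p\dlim\cS_{\gamma/p}$.
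\end{lemma}

Since $(\gamma-1)-(3-4/\gamma)=(2-\gamma)^2/\gamma>0$, we may fix $\theta$ with
\begin{equation}\label{eq:theta}
\max(0,\,3-4/\gamma)<\theta<\gamma-1.
\end{equation}
The upper bound gives $\E[\mathscr D^{1+\theta}]<\infty$, and the lower bound gives $3-\theta<4/\gamma$. By the strong law of large numbers and $D_{\max}^2\le\Sigma_2$, we therefore have
\begin{equation}\label{eq:facts}
L_n/n\to\mu\ \text{a.s.},\qquad \Sigma_{1+\theta}=\Op(n),\qquad D_{\max}=\Op(a_n),\qquad n^{2-\theta}=o(a_n^4/n).
\end{equation}

\subsection{The method}

In a simple graph, the probability of an edge is at most the minimum of $1$ and a product of two vertex terms. We separate the two vertices by the standard inequality
\begin{equation}\label{eq:key}
1\wedge u\le u^t\qquad(u\ge0,\ 0<t\le1).
\end{equation}
For Pearson's coefficient we take $t=\theta$, so that each sum over pairs factorizes and \eqref{eq:facts} applies. For triangles in a simple graph we give each side its own exponent, so that the sum over triples factorizes as well. In the \texttt{CM} the relevant edge multiplicities are large, and we can show concentration for one triple of vertices at a time.

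\section{Pearson's correlation coefficient}\label{sec:pearson}

\begin{proposition}\label{prop:three}
In the \texttt{ECM},
\[
\textup{(a) }\ \widehat L_n=\mu n+\op(n),\qquad
\textup{(b) }\ \sum_i(D_i-\hD_i)^2=\op(a_n^2),\qquad
\textup{(c) }\ \sum_{i,j}\hX_{ij}\hD_i\hD_j=\op(a_n^4/n).
\]
\end{proposition}

\begin{proof}
Call a half-edge \emph{bad} if it belongs to a loop or to one of several parallel edges. Then $D_i-\hD_i$ is non-negative and at most the number of bad half-edges at $i$.

Fix a half-edge at $i$. It forms a loop with probability $(D_i-1)/(L_n-1)$, and it leads to $j\ne i$ with probability $D_j/(L_n-1)$. Given its partner at $j$, the other half-edges are matched uniformly, so the expected number of further edges between $i$ and $j$ is at most $D_iD_j/(L_n-3)$. By \eqref{eq:key}, the half-edge is bad with probability at most
\[
\Big(\frac{D_i}{L_n-1}\Big)^{\theta}+\sum_j\frac{D_j}{L_n-1}\Big(\frac{D_iD_j}{L_n-3}\Big)^{\theta}\le K_n\Big(\frac{D_i}{n}\Big)^{\theta},
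\]
where $K_n=(n/(L_n-3))^\theta\,(1+\Sigma_{1+\theta}/(L_n-1))=\Op(1)$ does not depend on $i$. Hence $\E_n[D_i-\hD_i]\le K_nD_i(D_i/n)^\theta$. Summing over $i$ gives
\begin{equation}\label{eq:erased}
\E_n[L_n-\widehat L_n]\le K_nn^{-\theta}\Sigma_{1+\theta}=\Op(n^{1-\theta}),
\end{equation}
which proves (a). Since $(D_i-\hD_i)^2\le D_i(D_i-\hD_i)$, we also get
\[
\E_n\sum_i(D_i-\hD_i)^2\le K_n(D_{\max}/n)^\theta\,\Sigma_2=\op(a_n^2),
\]
which proves (b).

For (c), note that $\hX_{ij}\le1\wedge X_{ij}$ and that $\E_nX_{ij}=D_iD_j/(L_n-1)$ for $i\ne j$. By $\hD_i\le D_i$, \eqref{eq:key} and \eqref{eq:facts},
\[
\E_n\sum_{i,j}\hX_{ij}\hD_i\hD_j\le\sum_{i,j}\Big(\frac{D_iD_j}{L_n-1}\Big)^{\theta}D_iD_j=\frac{\Sigma_{1+\theta}^2}{(L_n-1)^\theta}=\Op(n^{2-\theta})=\op(a_n^4/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pearson}]
For $p=2,3$, the vectors $(\hD_i)$ and $(D_i)$ have $p$-norms that differ by at most $\|\hD-D\|_p\le\|\hD-D\|_2=\op(a_n)$, by (b). Since $\|D\|_p=\Op(a_n)$, it follows that
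\begin{equation}\label{eq:powers}
\sum_i\hD_i^p=\Sigma_p+\op(a_n^p),\qquad p=2,3.
\end{equation}
By (a) and (c), the numerator of \eqref{eq:r} is then $-\Sigma_2^2/(\mu n)+\op(a_n^4/n)$. The denominator is $\Sigma_3+\op(a_n^3)$, because $a_n^4/n=o(a_n^3)$. As $\Sigma_3/a_n^3$ has a positive limit in distribution,
\begin{equation}\label{eq:rfinal}
\frac{\mu n}{a_n}\,\widehat r_n=-\frac{(\Sigma_2/a_n^2)^2}{\Sigma_3/a_n^3}+\op(1).
\end{equation}
Lemma~\ref{lem:stable} completes the proof.
\end{proof}

\paragraph*{Erased edges.}
We may take $\theta$ arbitrarily close to $\gamma-1$. Thus \eqref{eq:erased} also shows that the number of erased edges is $\op(n^{2-\gamma+\eta})$ for every $\eta>0$, which is \cite[Theorem 2.1]{HHLS}.

\section{Clustering coefficient}\label{sec:clustering}

We use one identity for the random matching. Write $(x)_t=x(x-1)\cdots(x-t+1)$. Attach an integer $t_e\ge0$ to each pair $e$ of distinct vertices, and put $t_v=\sum_{e\ni v}t_e$ and $t=\sum_et_e$. If $2t\le L_n$, then
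\begin{equation}\label{eq:moments}
\E_n\prod_e(X_e)_{t_e}=\frac{\prod_v(D_v)_{t_v}}{(L_n-1)(L_n-3)\cdots(L_n-2t+1)}.
\end{equation}
Indeed, the product on the left counts the ways to list $t_e$ distinct edges on each pair $e$. The numerator counts the choices of half-edges for such lists. Each choice occurs in the matching with probability one over the denominator.

\subsection{Clustering in the configuration model}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
For an ordered triple $\tau=(i,j,k)$ of distinct vertices, put
\[
Y_\tau=X_{ij}X_{jk}X_{ik},\qquad\lambda_{uv}=D_uD_v/L_n,\qquad\lambda_\tau=\lambda_{ij}\lambda_{jk}\lambda_{ik}=(D_iD_jD_k)^2/L_n^3.
\]
By \eqref{eq:moments}, $\E_nY_\tau\le2\lambda_\tau$, so $\E_n|Y_\tau-\lambda_\tau|\le3\lambda_\tau$ for every $\tau$.

Suppose that all three degrees exceed $b_n=\sqrt n\log n$. Then the three numbers $\lambda_{uv}$ are at least $(\log n)^2/(2\mu)$. Using \eqref{eq:moments} and $X^2=(X)_2+X$, we obtain, uniformly over such triples,
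\[
\E_nY_\tau=(1+o(1))\lambda_\tau,\qquad
\E_nY_\tau^2\le(1+o(1))\prod_{uv\in\{ij,jk,ik\}}(\lambda_{uv}^2+\lambda_{uv})=(1+o(1))\lambda_\tau^2.
\]
So $\E_n|Y_\tau-\lambda_\tau|=o(\lambda_\tau)$ for these triples, by the Cauchy--Schwarz inequality. Summing over all $\tau$ gives
\[
\E_n\Big|6\triangle_n-\sum_\tau\lambda_\tau\Big|\le o(1)\frac{\Sigma_2^3}{L_n^3}+\frac{9\Sigma_2^2}{L_n^3}\sum_{i:D_i\le b_n}D_i^2.
\]
The last sum is at most $b_n^{1-\theta}\Sigma_{1+\theta}=\Op(n^{(3-\theta)/2}\log n)$, which is $\op(a_n^2)$ by \eqref{eq:theta}. The right side is therefore $\op(a_n^6/n^3)$. By inclusion--exclusion, $\sum_\tau\lambda_\tau=(\Sigma_2^3-3\Sigma_2\Sigma_4+2\Sigma_6)/L_n^3$. Dividing by $\Sigma_2-L_n=\Sigma_2(1+\op(1))$ yields
\begin{equation}\label{eq:cmfinal}
\frac{(\mu n)^3}{a_n^4}\,C_n=\frac{\Sigma_2^2-3\Sigma_4+2\Sigma_6/\Sigma_2}{a_n^4}+\op(1),
\end{equation}
and Lemma~\ref{lem:stable} applies.
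\end{proof}

\subsection{Clustering in the erased configuration model}

Set $\delta=(2-\gamma)/3$ and $\phi(x)=x^{\gamma+\delta}\wedge x^{\gamma-\delta}$. The next inequality takes the place of all estimates on triple sums and integrals.

\begin{lemma}\label{lem:product}
For $x,y,z\ge0$, we have $(1\wedge xy)(1\wedge xz)(1\wedge yz)\le\phi(x)\phi(y)\phi(z)$.
\end{lemma}

\begin{proof}
Write $\phi(x)=x^\alpha$, $\phi(y)=y^\beta$ and $\phi(z)=z^\kappa$, with $\alpha,\beta,\kappa\in\{\gamma-\delta,\gamma+\delta\}$. Apply \eqref{eq:key} to the three factors with exponents $(\alpha+\beta-\kappa)/2$, $(\alpha+\kappa-\beta)/2$ and $(\beta+\kappa-\alpha)/2$. These lie between $(\gamma-3\delta)/2=\gamma-1$ and $(\gamma+3\delta)/2=1$.
\end{proof}

Let $\nu(\mathrm dx)=\gamma x^{-\gamma-1}\dd x$ and $g(x,y,z)=q(xy)q(xz)q(yz)$. Since $\int\phi\dd\nu<\infty$, the lemma shows that $\gamma^3A_q=\int g\dd\nu^{\otimes3}$ is finite.

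Put $x_i=D_i/\sqrt{\mu n}$. For $0<\varepsilon\le1$, let $I=(\varepsilon,1/\varepsilon]$ and $V=\{i\le n:x_i\in I\}$. For an ordered triple $\tau=(i,j,k)$ of distinct vertices, let $g_\tau=g(x_i,x_j,x_k)$, and let $E_\tau$ be the event that $\tau$ spans a triangle.

\begin{lemma}\label{lem:local}
In the \texttt{ECM}, with $q(u)=1-\mathrm e^{-u}$, the following hold.
\begin{itemize}
\item[\textup{(i)}] For every $\tau=(i,j,k)$, we have $\pr_n(E_\tau)\le8\phi(x_i)\phi(x_j)\phi(x_k)$.
\item[\textup{(ii)}] For fixed $\varepsilon$, uniformly over triples $\tau$ in $V$ and over pairs of disjoint triples $\tau,\tau'$ in $V$,
\[
\pr_n(E_\tau)=g_\tau+\op(1),\qquad\pr_n(E_\tau\cap E_{\tau'})=g_\tau g_{\tau'}+\op(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the set of sides $uv$ of $\tau$ with $x_ux_v<1$. On $E_\tau$ we have $\prod_{e\in H}X_e\ge1$. So Markov's inequality and \eqref{eq:moments} give
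\[
\pr_n(E_\tau)\le\prod_{uv\in H}\frac{D_uD_v}{L_n-5}\le8(1\wedge x_ix_j)(1\wedge x_ix_k)(1\wedge x_jx_k),
\]
and (i) follows from Lemma~\ref{lem:product}.

For (ii), fix a realization of the degrees with $L_n/n\to\mu$. Take three or six distinct vertices of $V$, depending on $n$. By compactness, it suffices to prove the assertions along subsequences on which their values $x_v$ converge, say to $y_v$. For fixed $(t_e)$ supported on these vertices, \eqref{eq:moments} then converges to $\prod_{uv}(y_uy_v)^{t_{uv}}$. These are the joint factorial moments of independent Poisson variables with means $y_uy_v$. Convergence of all such moments implies joint convergence in distribution to those variables \cite[Theorem 6.10]{JLR}. Now $E_\tau$ is the event that the three multiplicities on the sides of $\tau$ are positive, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ecm} for the \texttt{ECM}]
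Fix $\varepsilon\in(0,1)$, and let $T$ be the number of ordered triples $\tau$ in $V$ for which $E_\tau$ occurs.

\emph{Step 1: triangles inside $V$.}
For an interval $J=(a,b]\subset I$, the number of $i$ with $x_i\in J$ is, up to an error of one, binomial with mean $(1+o(1))m_n\nu(J)$. It therefore equals $m_n\nu(J)+\op(m_n)$, and in particular $|V|=\Op(m_n)$. Approximate $g$ uniformly on $I^3$ by functions that are constant on boxes. Since at most $3|V|^2$ triples have a repeated entry, Lemma~\ref{lem:local}(ii) gives
\[
\E_nT/m_n^3\plim\int_{I^3}g\dd\nu^{\otimes3}.
\]
At most $9|V|^5$ pairs of triples in $V$ share a vertex, and the remaining pairs have covariance $\op(1)$ uniformly. Hence $\Var_n(T)\le9|V|^5+\op(1)|V|^6=\op(m_n^6)$. By Chebyshev's inequality, $T/m_n^3$ has the same limit in probability.

\emph{Step 2: the other triangles.}
Karamata's theorem \cite[Sections 1.5--1.6]{BGT} states that, as $t\to\infty$,
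\[
\E[\mathscr D^{\gamma+\delta};\mathscr D\le t]\sim\frac\gamma\delta\,t^{\gamma+\delta}\bar F(t),\qquad
\E[\mathscr D^{\gamma-\delta};\mathscr D>t]\sim\frac\gamma\delta\,t^{\gamma-\delta}\bar F(t).
\]
Taking $t=\varepsilon\sqrt{\mu n}$ in the first relation and $t=\sqrt{\mu n}/\varepsilon$ in the second, we find
\begin{equation}\label{eq:tail}
\frac1{m_n}\E\sum_{i\notin V}\phi(x_i)\longrightarrow\frac{2\gamma}{\delta}\,\varepsilon^\delta.
\end{equation}
The parity correction affects one summand, whose mean tends to zero. The relation \eqref{eq:tail} also holds for $\varepsilon=1$, when $V$ is empty, so $\sum_i\phi(x_i)=\Op(m_n)$. By Lemma~\ref{lem:local}(i),
\[
\frac{\E_n[6\widehat\triangle_n-T]}{m_n^3}\le24\Big(\frac1{m_n}\sum_{i\notin V}\phi(x_i)\Big)\Big(\frac1{m_n}\sum_i\phi(x_i)\Big)^2.
\]
The last factor is tight and does not depend on $\varepsilon$. So \eqref{eq:tail} and Markov's inequality give, for every $\eta>0$,
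\[
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\pr\big(6\widehat\triangle_n-T>\eta m_n^3\big)=0.
\]

\emph{Step 3: conclusion.}
Letting $\varepsilon\downarrow0$ in Steps 1 and 2 shows that $6\widehat\triangle_n/m_n^3\plim\gamma^3A_q$. By \eqref{eq:powers} and Proposition~\ref{prop:three}(a), the denominator of $\widehat C_n$ is $\Sigma_2+\op(a_n^2)$. Thus
\begin{equation}\label{eq:ecmfinal}
\frac{a_n^2}{m_n^3}\,\widehat C_n=\frac{\gamma^3A_q}{\Sigma_2/a_n^2}+\op(1),
\end{equation}
and Lemma~\ref{lem:stable} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Up to $\op(1)$, the right sides of \eqref{eq:rfinal}, \eqref{eq:cmfinal} and \eqref{eq:ecmfinal} are continuous functions of the single vector in Lemma~\ref{lem:stable}.
\end{proof}

\section{Proofs for rank-1 inhomogeneous random graphs}\label{sec:rank1}

The proofs of Theorems~\ref{thm:pearson} and~\ref{thm:ecm} used the graph only through Proposition~\ref{prop:three} and Lemma~\ref{lem:local}. To prove Theorem~\ref{thm:pearson1} and the rest of Theorem~\ref{thm:ecm}, it suffices to check these two statements for the rank-1 graph.

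Here $\pr_n(E_\tau)=g_\tau$ exactly, and disjoint triples are conditionally independent. This gives part (ii) of Lemma~\ref{lem:local}, and part (i) follows from Lemma~\ref{lem:product}.

For Proposition~\ref{prop:three}, let $p_{ij}=q(D_iD_j/(\mu n))$ and $e_i=\E_n\hD_i=\sum_{j\ne i}p_{ij}$. By \eqref{eq:q}, $e_i\le D_iL_n/(\mu n)\le2D_i$. The weights exceeding $\log n$ sum to at most $\Sigma_{1+\theta}(\log n)^{-\theta}$. Discarding them, and setting $u_n=D_{\max}\log n/(\mu n)=\op(1)$, we get
\[
e_i\ge D_i\,\frac{L_n-D_{\max}-\Sigma_{1+\theta}(\log n)^{-\theta}}{\mu n}\,\inf_{0<u\le u_n}\frac{q(u)}u.
\]
Hence $|e_i-D_i|\le\eta_nD_i$ for all $i$, with a common $\eta_n=\op(1)$. Independence of the edges gives $\Var_n(\widehat L_n)\le2\sum_ie_i=\Op(n)$, which proves (a). It also gives $\Var_n(\hD_i)\le e_i$, so that
\[
\E_n\sum_i(\hD_i-D_i)^2\le2L_n+\eta_n^2\Sigma_2=\op(a_n^2),
\]
which proves (b). Finally, given $\hX_{ij}=1$, the degrees $\hD_i$ and $\hD_j$ are independent, with means at most $1+e_i$ and $1+e_j$. Also $p_{ij}=0$ unless $D_i,D_j\ge1$. Therefore, by \eqref{eq:key},
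\[
\E_n\sum_{i,j}\hX_{ij}\hD_i\hD_j\le9\sum_{i,j}p_{ij}D_iD_j\le\frac{9\,\Sigma_{1+\theta}^2}{(\mu n)^\theta}=\op(a_n^4/n),
\]
which proves (c).\qed

\appendix
\section{Appendix: proof of Lemma~\ref{lem:stable}}

We follow the order statistics argument of \cite{LWZ}. The parity correction changes $\Sigma_p^{1/p}$ by at most one, so it can be ignored. By the quantile transform, the sample arranged in decreasing order has the law of $(U(\Gamma_{n+1}/\Gamma_i))_{i\le n}$. Almost surely $\Gamma_n/n\to1$, so regular variation gives $U(\Gamma_{n+1}/\Gamma_i)/U(n)\to\Gamma_i^{-1/\gamma}$ for each $i$.

Fix $\rho\in(1/2,1/\gamma)$. Potter's bound \cite[Theorem 1.5.6]{BGT} provides $t_0$ such that $U(s)\le2(s/t)^\rho U(t)$ for $t_0\le s\le t$. Almost surely there is a finite $K\ge t_0$ with $\Gamma_{n+1}/\Gamma_i\le Kn/i$ for all $i\le n$ and all $n$. Since $U$ is non-decreasing,
\[
\frac{U(\Gamma_{n+1}/\Gamma_i)}{U(n)}\le2i^{-\rho}\,\frac{U(Kn)}{U(n)},
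\]
and the last ratio converges as $n\to\infty$. For $p\ge2$ the sequence $i^{-p\rho}$ is summable. Dominated convergence now gives $a_n^{-p}\sum_{i\le n}U(\Gamma_{n+1}/\Gamma_i)^p\to\cS_{\gamma/p}$ almost surely, for all $p\ge2$ simultaneously.\qed

\begin{thebibliography}{99}

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Bol}
B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.
\emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{BDM}
T.~Britton, M.~Deijfen and A.~Martin-L\"of.
Generating simple random graphs with prescribed degree distribution.
\emph{J. Stat. Phys.} 124 (2006), 1377--1397.

\bibitem{GHSS}
P.~Gao, R.~van der Hofstad, A.~Southwell and C.~Stegehuis.
Counting triangles in power-law uniform random graphs. arXiv:1812.04289.

\bibitem{HHLS}
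R.~van der Hofstad, P.~van der Hoorn, N.~Litvak and C.~Stegehuis.
Limit theorems for assortativity and clustering in null models for scale-free networks. arXiv:1712.08097.

\bibitem{HLSopt}
R.~van der Hofstad, J.~S.~H. van Leeuwaarden and C.~Stegehuis.
Optimal subgraph structures in scale-free configuration models. arXiv:1709.03466.

\bibitem{HLStriadic}
R.~van der Hofstad, J.~S.~H. van Leeuwaarden and C.~Stegehuis.
Triadic closure in configuration models with unbounded degree fluctuations. arXiv:1710.02027.

\bibitem{HL}
P.~van der Hoorn and N.~Litvak.
Upper bounds for number of removed edges in the erased configuration model. arXiv:1507.05008.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem{KSBL}
M.~Kaufmann, U.~Schaller, T.~Bl\"asius and J.~Lengler.
Assortativity in geometric and scale-free networks. arXiv:2508.04608.

\bibitem{LWZ}
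R.~LePage, M.~Woodroofe and J.~Zinn.
Convergence to a stable distribution via order statistics.
\emph{Ann. Probab.} 9 (1981), 624--632.

\bibitem{LH}
N.~Litvak and R.~van der Hofstad.
Uncovering disassortativity in large scale-free networks. arXiv:1204.0266.

\bibitem{SZ}
C.~Stegehuis and B.~Zwart.
Large deviations for triangles in scale-free random graphs. arXiv:2303.09198.

\end{thebibliography}

\end{document}
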